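# Termination of the MALL Execution Formula via Signs of Formulas

Claude

*Autonomous unpublished manuscript*

This paper gives a short proof that the execution formula terminates in Hamano's Geometry of Interaction (GoI) for multiplicative additive linear logic (MALL). We attach a sign $+$, $0$ or $-$ to formulas. One induction on proofs then shows that every long feedback path visits both premises of a &-rule, in a way which Hamano's measure records. The argument uses neither cut elimination nor proof-nets, and gives an optimal linear bound. Hamano's invariance theorem follows in full from one lemma on slices. Two of his statements, the finer grained nilpotency theorem and the autonomous invariance theorem, are false with the definitions as printed. We give counterexamples and prove corrected versions. The first correction replaces one "and" by "or". The second changes the equational system, after which every solution computes the normal form.

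## Introduction

Girard's GoI [4] models cut elimination by an execution formula, which is a finite sum when a certain operator is nilpotent. Girard extended it to the additives in [5]. Hamano [7] gave an additive version guided by the proof-nets of Hughes and Van Glabbeek [9]. There a proof $\pi$ is interpreted by a matrix $[\![\pi]\!]$ whose scalars are polynomials in eigenweights. A second matrix $\mathfrak m_\pi$, the *measure*, tells which relations $a\bar a=0$ may be used.

The central result of [7] is nilpotency under these restricted relations (Theorem 4.13 there). It is accompanied by invariance under cut elimination (Theorem 3.17) and by a refinement of invariance (Theorem 5.12). The arguments for all three follow the cut-elimination steps, and use associativity of execution and a calculation for duplicated cuts.

Our technical ingredient is a three-valued *sign* of formulas. A cycle through the cuts leaves no conclusion and no cut positive. On the other hand, every proof has a positive conclusion or cut, unless the cycle toggles some &-rule in a specific way. These two facts are the whole termination proof.

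Section 1 presents the example which forces a correction. Section 2 writes the matrices as sums over paths. Section 3 proves termination, Section 4 proves invariance, and Section 5 makes invariance independent of the reduction.

(What is proved, and what cannot be:)

- Theorem 3.17 and Proposition 3.15 of [7] are proved as stated (Theorem 4.3 and Corollary 3.5(i)).
- Theorem 4.13 of [7] is false as printed (Proposition 3.7). We prove it for all proofs when a relation $a\bar a=0$ is allowed as soon as $a$ *or* $\bar a$ is recorded (Corollary 3.5(ii)). This reading agrees with the wording of Example 4.9 of [7], which the proof there invokes.
- Theorem 5.12 of [7] is false as printed (Proposition 5.1). We prove it for a different equational system, with "every solution" in place of "some solution" (Theorem 5.4).

The only external result used is the cut-elimination theorem for MALL, and only in Section 5.

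(Earlier work:)

Reading execution as a sum over paths is standard; see Danos and Regnier [1]. Our sign lemma is a three-valued form of Girard's argument that two experiments of a proof-net are coherent [3]. Retoré [10] developed that argument into a correctness criterion, and also treats cuts as tensors. The multiplicative sign tables are those of Sobociński's logic [11]. The additive tables imitate coherence spaces and Ehrhard's hypercoherences [2], which Tranquilli [12] related to additive correctness. Slices are due to Girard [3, 6]. Our matching states are close to the matching linkings of [9], and to the pointwise execution in Hamano's later paper [8]. What we add is a &-clause for the sign lemma which applies across slices, the counterexamples, and the system of Section 5.

## 1 Motivation: A Cycle Which the Measure Misses

### 1.1 MALL with cut lists

Formulas are built from literals $X,X^\perp$ by $\otimes,⅋,\&,\oplus$. In a sequent $\vdash[\Delta],\Gamma$, the list $\Delta$ consists of *cuts* $A*A^\perp$. The rules are:

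$$\frac{}{\vdash A,A^\perp}\,ax\qquad
\frac{\vdash[\Delta_1],\Gamma_1,A\quad\vdash[\Delta_2],\Gamma_2,A^\perp}{\vdash[\Delta_1,\Delta_2,A*A^\perp],\Gamma_1,\Gamma_2}\,cut$$

$$\frac{\vdash[\Delta_1],\Gamma_1,A\quad\vdash[\Delta_2],\Gamma_2,B}{\vdash[\Delta_1,\Delta_2],\Gamma_1,\Gamma_2,A\otimes B}\,\otimes\qquad
\frac{\vdash[\Delta],\Gamma,A,B}{\vdash[\Delta],\Gamma,A⅋B}\,⅋$$

$$\frac{\vdash[\Delta],\Gamma,A_i}{\vdash[\Delta],\Gamma,A_1\oplus A_2}\,\oplus_i\qquad
\frac{\vdash[\Delta_1,\Sigma],\Gamma,A_1\quad\vdash[\Delta_2,\Sigma],\Gamma,A_2}{\vdash[\Delta_1,\Delta_2,\Sigma],\Gamma,A_1\&A_2}\,\&$$

Axioms need not be atomic, and the superposed list $\Sigma$ is arbitrary. Each formula occurrence in a proof is tracked down to a subformula occurrence of the end-sequent. Distinct formulas of one sequent are tracked to disjoint subformulas.

The *address* of a subformula is the word in $p$ (left) and $q$ (right) which leads to it from the root. We let negation preserve the order of arguments, so that *dual occurrences* in $A$ and $A^\perp$ have the same address. (In [7] duals are written in reverse order, but are encoded by the same letters.) An occurrence of a literal is a *leaf*.

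Each occurrence of & in the end-sequent has its own *eigenweight* $a$. In any rule introducing that occurrence, the left premise carries the literal $a$ and the right premise carries $\bar a$.

### 1.2 Motivation

Let $P$, $Q$, $H$ and the $X_i$ be copies of one variable $X$, let $G$ be a copy of $X^\perp$, and put

$$A=\big((X_1\otimes X_2^\perp)⅋(X_3^\perp⅋X_4)\big)\ \&_a\ (X_5⅋X_6^\perp),$$

$$A^\perp=\big((X_1^\perp⅋X_2)\otimes(X_3\otimes X_4^\perp)\big)\oplus(X_5^\perp\otimes X_6).$$

Write $\frown$ for an axiom and $*$ for a cut, and consider three proofs.

- Take the chains $X_1\frown P^\perp*P\frown X_3^\perp$ and $X_2^\perp\frown Q*Q^\perp\frown X_4$. One $\otimes$-rule and two $⅋$-rules prove the left argument of $A$.
- Take the chain $X_5\frown P^\perp*P\frown Q^\perp*Q\frown X_6^\perp$. One $⅋$-rule proves the right argument of $A$.
- Take the axioms $X_1^\perp\frown X_2$, $X_3\frown G$ and $X_4^\perp\frown H$. One $⅋$-rule, two $\otimes$-rules and $\oplus_1$ prove $\vdash A^\perp,G,H$.

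Join the first two by a &-rule which superposes both cuts, and cut the result against the third. This gives a proof $\pi_0$ of $\vdash[P*P^\perp,\,Q*Q^\perp,\,A*A^\perp],G,H$. It contains the cycle

$$P\overset{\bar a}{\frown}Q^\perp*Q\overset{a}{\frown}X_2^\perp*X_2\frown X_1^\perp*X_1\overset{a}{\frown}P^\perp*P. \tag{1}$$

The cycle uses both premises of the &-rule. However, every axiom of the left premise has an end in $A$, and the measure of [7] does not record $a$ on such axioms. Only $\bar a$ is recorded. Section 3 shows that one literal is always recorded, which by this example is all that can be guaranteed.

## 2 The Interpretation as Sums over Paths

**Definition 2.1 (operators and scalars).** $\mathcal A$ is the $*$-ring generated by $p,q$ subject to $p^*p=q^*q=1$ and $p^*q=q^*p=0$. For a list $\Xi$ of formulas, $\mathcal L(\Xi)$ is the set of its eigenweights and their formal negations. Put

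$$R(\Xi)=\mathbb Z_2[\mathcal L(\Xi)]/\langle a+\bar a-1\rangle_a,\qquad \mathbb B(\Xi)=R(\Xi)/\langle a\bar a\rangle_a .$$

These are the rings with subscripts $\mathtt C_+$ and $\mathtt C_{+\times}$ in [7]. The first is the polynomial ring in the eigenweights. The second is the ring of all $\mathbb Z_2$-valued functions of a *valuation*, that is, of an assignment of $0$ or $1$ to each eigenweight. Matrix entries lie in the tensor product of $\mathcal A$ with a ring of scalars.

By the relations, every nonzero product of $p,q,p^*,q^*$ reduces to $\beta\alpha^*$ for some words $\alpha,\beta$ in $p,q$. The ring $\mathcal A$ acts on the $\mathbb Z_2$-vector space with basis the words. Here $p,q$ add a first letter, and $p^*,q^*$ remove that letter or give $0$. This action distinguishes the operators in our counterexamples.

**Definition 2.2 (links, $[\![\pi]\!]$ and $\mathfrak m_\pi$).** Let $\pi$ prove $\vdash[\Delta],\Gamma$. Each axiom rule gives two *links*, one for each orientation. The *ends* of a link $e$ are the two formulas of the axiom. Suppose its source has address $\alpha$ in a formula $F$ of $\Delta,\Gamma$, and its target has address $\beta$ in a formula $G$. We say that $e$ goes *from $F$ to $G$*, and define:

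- $[e]=\beta\alpha^*$;
- $w(e)$, the product of the literals met on the branch from the axiom down to the root of $\pi$;
- $m(e)$, the word formed by those of these literals whose &-rule has no end of $e$ in its principal formula.

Letting $e$ range over the links from $F$ to $G$, set

$$[\![\pi]\!]_G^F=\sum_e w(e)\otimes[e],\qquad(\mathfrak m_\pi)_G^F=\{m(e)\}_e .$$

These are the inductive Definitions 3.2 and 4.2 of [7], unfolded. Indeed, a logical rule prefixes $p$ or $q$ to the addresses in its arguments. A &-rule also multiplies all entries of $[\![\pi]\!]$ by $a$ or $\bar a$. It does the same to $\mathfrak m_\pi$, except in the row and column of its principal formula. Entries of $\mathfrak m_\pi$ are languages, added by union and multiplied by concatenation.

**Definition 2.3 (paths and execution).** A *path* is a sequence $\varphi=e_1,\dots,e_n$ of links such that, for $k<n$, the formula reached by $e_k$ and the formula left by $e_{k+1}$ form a cut. Put $[\varphi]=[e_n]\cdots[e_1]$, and define $w(\varphi)$ and $m(\varphi)$ likewise. The path is

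- *regular* if $[\varphi]\ne0$;
- *internal* if all ends of its links lie in $\Delta$;
- *complete* if it starts and finishes in $\Gamma$.

Let $U=[\![\pi]\!]$ and $\mathfrak m=\mathfrak m_\pi$, and let $\sigma$ exchange the two formulas of each cut. By matrix multiplication,

$$\big((\sigma U_\Delta^\Delta)^n\big)_G^F=\sum_\varphi w(\varphi)\otimes[\varphi],\qquad\big((\sigma\mathfrak m_\Delta^\Delta)^n\big)_G^F=\{m(\varphi)\}_\varphi, \tag{2}$$

where $\varphi$ ranges over the internal paths of length $n$ from $F$ to the cut partner of $G$. Similarly, the *quasi-execution formula*

$$\mathsf{qEx}(\pi)=U_\Gamma^\Gamma+\sum_{n\ge0}U_\Gamma^\Delta(\sigma U_\Delta^\Delta)^n\sigma U_\Delta^\Gamma$$

is the matrix of the sums of $w(\varphi)\otimes[\varphi]$ over complete paths.

**Definition 2.4 (nilpotency of the pair).** For a language $M$, let $\|M\|_\wedge$ be the set of eigenweights $a$ such that $a$ *and* $\bar a$ occur in words of $M$. Let $\|M\|_\vee$ be the set of those such that $a$ *or* $\bar a$ occurs.

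For $\diamond\in\{\wedge,\vee\}$, the pair $U:\mathfrak m$ is *$\diamond$-nilpotent at $n$* if every entry of $(\sigma U_\Delta^\Delta)^n$ vanishes over

$$R(\Delta,\Gamma)\big/\big\langle a\bar a\mid a\in\|M\|_\diamond\big\rangle,$$

where $M$ is the corresponding entry of $(\sigma\mathfrak m_\Delta^\Delta)^n$.

With Definitions 4.8, 4.11 and 4.12 of [7], Theorem 4.13 there asserts $\wedge$-nilpotency at some $n$.

## 3 Nilpotency via Signs

### 3.1 The Sign Lemma

**Definition 3.1 (clash).** An *atomic link* is an axiom rule together with a pair of dual leaves of its two formulas. These leaves are its ends. Two links, or two atomic links, *clash* at a &-rule if

- they come from above different premises of the rule, and
- at most one of their four ends lies in its principal formula.

If two atomic links clash, then so do the links of their axioms.

**Definition 3.2 (sign).** Let $C$ be a set of atomic links of $\pi$, and *mark* the leaves which are ends of members of $C$. A marked leaf $X$ has sign $+$, a marked leaf $X^\perp$ has sign $-$, and an unmarked leaf has sign $0$.

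If one argument of a connective has sign $0$, the compound has the sign of the other argument. If both signs are nonzero, then, with $-<+$,

$$s(A⅋B)=\max(s(A),s(B)),\qquad s(A\otimes B)=\min(s(A),s(B)),$$

$$s(A\&B)=+,\qquad s(A\oplus B)=-.$$

A cut $A*A^\perp$ has the sign of $A\otimes A^\perp$.

Two facts are immediate by induction on $A$:

- **(S1)** $s(A)=0$ if and only if $A$ has no marked leaf.
- **(S2)** If the marked leaves of $A^\perp$ are exactly the duals of those of $A$, then $s(A^\perp)=-s(A)$.

**Lemma 3.3 (sign lemma).** *Let $\pi$ prove $\vdash[\Delta],\Gamma$, and let $C$ be a nonempty set of atomic links of $\pi$, no two of which clash. Then some formula of $\Gamma$ or some cut of $\Delta$ has sign $+$.*

Proof. By induction on $\pi$. Call the formulas of $\Gamma$ and the cuts of $\Delta$ *items*. A premise is *met* if some member of $C$ comes from above it. Signs in a premise are computed from these members only, so the induction hypothesis applies to every premise that is met.

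(ax) By (S1) and (S2), the two formulas have opposite nonzero signs.

($⅋$ and $\oplus$) The premise has a positive item. If it is in the context, it stays positive. Otherwise it is an argument of the principal formula, which is then positive. For $\oplus$ this holds because the other argument has sign $0$.

($\otimes$ and cut) All signs of the premises are retained in the conclusion. Suppose that no item of the context is positive. Then each of the two active formulas has sign $+$ if its premise is met, and sign $0$ otherwise. At least one premise is met, so the new item is positive.

(&) If only one premise is met, argue as for $\oplus$. Suppose both are met. If $s(A_1)$ and $s(A_2)$ are both nonzero, then $A_1\&A_2$ is positive by definition.

Otherwise, say $s(A_2)=0$. A member of $C$ from the right premise then has no end in $A_1\&A_2$. Since there is no clash, every member from the left premise has both ends in $A_1$. So $A_1$ is the only item of the left premise with nonzero sign. By the induction hypothesis it is positive, and hence so is $A_1\&A_2$. □

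### 3.2 Termination

Let $N$ be the number of pairs of dual leaves in the cuts of $\Delta$. If $N=0$ there is no cut and nothing to prove, so in this subsection $N\ge1$.

**Theorem 3.4 (long paths clash).** *In any MALL proof, every regular internal path of length $n\ge N$ contains two links which clash.*

Proof. Let the path be $e_1,\dots,e_n$. Read $p,q$ as prefixing maps on *infinite* words, and $p^*,q^*$ as their partial inverses. These partial maps satisfy the relations of Definition 2.1, with $0$ the empty map. Since $[e_n]\cdots[e_1]$ reduces to some $\beta\alpha^*$, it is defined on some infinite word $\omega_0$. Put $\omega_k=[e_k]\,\omega_{k-1}$.

An infinite word, read from the root, selects one leaf of any formula. Let $x_k$ be the leaf selected by $\omega_{k-1}$ in the formula left by $e_k$. Let $y_k$ be the leaf selected by $\omega_k$ in the formula reached by $e_k$. If $[e_k]=\beta_k\alpha_k^*$, then $\omega_{k-1}=\alpha_k\omega$ and $\omega_k=\beta_k\omega$ for some $\omega$. Hence $x_k$ and $y_k$ are the ends of an atomic link $f_k$ of the axiom of $e_k$. Moreover $x_{k+1}$ is dual to $y_k$ across a cut. Define $x_{n+1}$ by the same condition.

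The leaves $x_1,\dots,x_{n+1}$ all carry the same literal, and at most $N$ leaves of $\Delta$ do so. Therefore $x_i=x_j$ for some $i<j$. Take $C=\{f_i,\dots,f_{j-1}\}$. Its marked leaves lie in $\Delta$ and are closed under duality across cuts. By (S1), every formula of $\Gamma$ has sign $0$. By (S2), every cut has sign $0$ or $-$. So by Lemma 3.3, two members of $C$ clash. □

**Corollary 3.5 (nilpotency).** *For every MALL proof $\pi$ of $\vdash[\Delta],\Gamma$:*

(i) *$(\sigma U_\Delta^\Delta)^N=0$ over $\mathbb B(\Delta,\Gamma)$, so $\mathsf{qEx}(\pi)$ is a finite sum there.*

(ii) *$[\![\pi]\!]:\mathfrak m_\pi$ is $\vee$-nilpotent at $N$.*

(iii) *$[\![\pi]\!]:\mathfrak m'_\pi$ is $\wedge$-nilpotent at $N$, where $\mathfrak m'_\pi$ is defined like $\mathfrak m_\pi$ but omits a literal only when both ends of the link lie in the principal formula.*

(iv) *$[\![\pi]\!]:\mathfrak m_\pi$ is itself $\wedge$-nilpotent at $N$ if no &-rule has its principal formula inside a cut formula.*

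Proof. Consider a nonzero summand $w(\varphi)\otimes[\varphi]$ of (2) with $n=N$. By Theorem 3.4, two links of $\varphi$ clash at a &-rule, say with eigenweight $a$. Thus $a\bar a$ divides $w(\varphi)$, which gives (i).

One of the two links has no end in the principal formula. So $a$ or $\bar a$ occurs in $m(\varphi)$, which gives (ii). Neither link has both ends there, which gives (iii). In (iv) the principal formula lies in $\Gamma$ and the links lie in $\Delta$, so both literals occur in $m(\varphi)$. □

**Remark 3.6 (the bound is optimal).** A chain of $N+1$ atomic axioms joined by $N$ cuts has $(\sigma U_\Delta^\Delta)^{N-1}\neq0$.

Parts (ii) and (iii) are two alternative corrections of Theorem 4.13 of [7]. One keeps its measure, and the other keeps its rule for taking quotients. The two cannot be kept together.

**Proposition 3.7 (failure of $\wedge$-nilpotency).** *For the proof $\pi_0$ of Section 1.2, the pair $[\![\pi_0]\!]:\mathfrak m_{\pi_0}$ is not $\wedge$-nilpotent at any $n$.*

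Proof. The only eigenweight is $a$. All four axioms of the left premise have an end in $A$, so the letter $a$ occurs nowhere in $\mathfrak m_{\pi_0}$. Hence $\|M\|_\wedge=\emptyset$ for every language $M$ in (2). Thus $\wedge$-nilpotency would mean that $\sigma U_\Delta^\Delta$ is nilpotent over $R=\mathbb Z_2[a]$, with $\bar a=1+a$.

All axioms are atomic, so a path is regular exactly when it crosses each cut between dual leaves. A regular path starting at $P$ can leave the cycle (1) in only two ways:

- by $P\frown X_3^\perp$, after which it can only continue to $G$;
- by $Q\frown X_6^\perp$, after which it cannot continue.

So the only regular internal path of length $4k$ from $P$ to $P^\perp$ runs $k$ times round (1). One turn has weight $a^2\bar a$ and operator $(ppp)^*\cdot ppp\,(ppq)^*\cdot ppq=1$. Therefore

$$\big((\sigma U_\Delta^\Delta)^{4k}\big)_P^P=\big(a^2(1+a)\big)^k\otimes1\ne0\qquad\text{for all }k\ge1.\qquad\square$$

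**Remark 3.8.** The step which fails in [7] is in Case 2 of the proof of Theorem 4.13. It assumes that a scalar $a\bar a$ is always accompanied by both letters in the measure. In $\pi_0$ the letter $a$ is missing from the whole measure, so enlarging $M$ by other entries or other powers does not help.

## 4 Invariance of the Execution Formula

We use the usual cut-elimination steps: the axiom step, the key steps $\otimes/⅋$ and $\&/\oplus$, and the commutation of a cut with a rule not introducing its cut formula. Commutation with & duplicates the other premise. A step may occur anywhere in a proof, and the cuts of the reduct may be superposed in any permitted way. From now on the scalars are the Boolean rings $\mathbb B$.

**Definition 4.1 (slices and states).** A *slice* of $\pi$ is obtained by going up from the root and keeping one premise of each &-rule encountered. Its cut list consists of the cuts performed in it, and is a sublist of $\Delta$. Each connective of its end-sequent is introduced by at most one of its rules.

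A *state* is a slice together with a value, $1$ (left) or $0$ (right), for each occurrence of & or $\oplus$ in its end-sequent. An occurrence introduced by a rule of the slice must have the value of the argument which that rule uses.

A state is *matching* if dual occurrences have equal values in each of its axioms and each of its cuts.

For a state $t$, let $E(t)$ be the matrix over $\mathbb Z_2\otimes\mathcal A$ of the sums of $[\varphi]$ over the complete paths of its slice. A slice has no clash, so these sums are finite by Theorem 3.4.

A valuation $v$ selects a slice, and $w(e)(v)=1$ exactly for the links of that slice. Therefore

$$\mathsf{qEx}(\pi)(v)=E(t)\quad\text{for every state $t$ on the slice selected by $v$.} \tag{3}$$

Every valuation agrees with the &-values of some state on its slice. Conversely, the &-values of any state extend to a valuation which selects its slice.

**Lemma 4.2 (lifting of states).** *Suppose $\pi$ reduces to $\pi'$. There is a relation "$t$ lifts $t'$" between states of $\pi$ and states of $\pi'$ such that:*

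(a) *every state of $\pi'$ has a lift;*

(b) *every matching state of $\pi$ lifts some state of $\pi'$;*

(c) *if $t$ lifts $t'$, then they have the same values on $\Gamma$, $E(t)=E(t')$, and $t$ is matching if and only if $t'$ is.*

Proof. Such relations compose, so we consider one step. A state whose slice avoids the redex is common to both proofs, and lifts itself. For the other states there are four cases.

(Case 1: commutation) The slices of the two proofs correspond bijectively, by permuting the cut with one rule. This includes commutation with &, because a slice keeps only one copy of the duplicated premise. Corresponding slices have the same end-sequent, links, cuts and additive rules. We keep all values.

(Case 2: $\otimes/⅋$) Again the slices correspond bijectively, and we keep all values. In the redex, each end lying in one of the two cut formulas has an address beginning with $p$ or $q$. A passage through the cut contributes a factor $(x\alpha)^*(y\beta)$ with $x,y\in\{p,q\}$. This factor is $\alpha^*\beta$ if $x=y$, and $0$ otherwise. So the regular complete paths of the two slices correspond, with the same operators.

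(Case 3: $\&/\oplus$) Say $A_1\&A_2$ is cut against a $\oplus_1$-rule; the case of $\oplus_2$ is symmetric. To lift $t'$, restore the &-rule with its left premise and the $\oplus_1$-rule, and give both connectives the value $1$. Give dual occurrences in $A_2$ and $A_2^\perp$ equal, otherwise arbitrary, values. No rule of the slice constrains these occurrences.

The new matching conditions hold, and the others are those of $t'$. In a matching state of $\pi$, the & has the same value $1$ as the $\oplus$, so the state is a lift. Paths correspond as in Case 2, with $x=y=p$.

(Case 4: axiom) A formula $A$ is cut against an axiom $\vdash A^\perp,B$, and the reduct renames $A$ as $B$. To lift $t'$, restore the axiom and the cut, and copy the values of $B$ to $A$ and $A^\perp$. The new matching conditions hold, and the others are those of $t'$. In a matching state of $\pi$, the formulas $A,A^\perp,B$ carry the same values, so the state is a lift.

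Let $B$ have address $\beta$ in the end-sequent. In a complete path, the links reaching $A$ are exactly those followed by the link from $A^\perp$ to $B$, whose operator is $\beta$. Likewise, the links leaving $A$ are exactly those preceded by the reverse link, whose operator is $\beta^*$. Renaming $A$ as $B$ changes an address $\alpha$ in $A$ into $\beta\alpha$. So deleting the links of the axiom is a bijection of complete paths which preserves their operators. □

Call a homomorphism $d$ from $\mathbb Z_2[\mathcal L(\Delta)]$ to a polynomial ring of literals *Boolean* if $d(\bar b)=1+d(b)$ for every eigenweight $b$. Its extension $d^\Gamma$ by the identity on $\mathcal L(\Gamma)$ then descends to the Boolean rings. When $d$ takes values in $\mathbb Z_2[\mathcal L(\Gamma)]$, the *execution formula* is

$$\mathsf{Ex}(d,\pi)=d^\Gamma(\mathsf{qEx}(\pi)).$$

**Theorem 4.3 (invariance; Theorem 3.17 of [7]).** *Let $\pi$ prove $\vdash[\Delta],\Gamma$. Then $\mathsf{qEx}(\pi)$ is a finite sum. If $\pi$ reduces to a proof $\pi'$ of $\vdash[\Delta'],\Gamma$, then:*

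(i) *there is a Boolean homomorphism $d:\mathbb Z_2[\mathcal L(\Delta)]\to\mathbb Z_2[\mathcal L(\Delta',\Gamma)]$ with $d^\Gamma(\mathsf{qEx}(\pi))=\mathsf{qEx}(\pi')$;*

(ii) *if $\pi'$ is cut-free, then $\mathsf{Ex}(d,\pi)=[\![\pi']\!]$;*

(iii) *there are Boolean homomorphisms $d_\Delta$ and $d_{\Delta'}$ into $\mathbb Z_2[\mathcal L(\Gamma)]$ with $\mathsf{Ex}(d_\Delta,\pi)=\mathsf{Ex}(d_{\Delta'},\pi')$.*

Proof. Finiteness is Corollary 3.5(i).

For each valuation $v'$ of $\Delta',\Gamma$, choose a state of $\pi'$ agreeing with it. Lift this state to $\pi$, and extend the &-values of the lift to a valuation $v$ of $\Delta,\Gamma$. By Lemma 4.2(c) and (3), $v$ agrees with $v'$ on $\Gamma$, and $\mathsf{qEx}(\pi)(v)=\mathsf{qEx}(\pi')(v')$.

For each eigenweight $b$ of $\Delta$, let $d(b)$ be a polynomial representing the function $v'\mapsto v(b)$, and put $d(\bar b)=1+d(b)$. The equation in (i) then holds at every $v'$.

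Part (ii) is the special case of empty $\Delta'$. For (iii), take any Boolean $d_{\Delta'}$ and put $d_\Delta=d_{\Delta'}^\Gamma\circ d$. □

## 5 Invariance under Autonomous Homomorphisms

The homomorphism of Theorem 4.3 depends on the reduction. Section 5 of [7] aims to obtain it by solving equations read off from $\pi$ alone.

### 5.1 The Monomial System

The system of [7, Definitions 5.4 and 5.6] compares the monomials of two matrix entries which follow each other through a cut. Whenever their operators have nonzero product, it equates their scalars. A solution is any homomorphism $d:\mathbb Z_2[\mathcal L(\Delta,\Gamma)]\to\mathbb Z_2[\mathcal L(\Gamma)]$ which validates these equations in $\mathbb B(\Gamma)$.

Theorem 5.12(ii) of [7] asserts that, for a cut-free reduct $\pi'$, the restriction of some solution to $\mathcal L(\Delta)$ sends $\mathsf{qEx}(\pi)$ to $[\![\pi']\!]$.

**Proposition 5.1.** *This assertion fails for some MALL proof.*

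Proof. Prove $\vdash X\&_bX,X^\perp$ from two axioms, and cut it against the axiom $\vdash X^\perp\oplus X^\perp,X\&_aX$. The entry $bp+\bar bq$ is followed through the cut by the entry $1$. So the system contains $b=1$ and $\bar b=1$.

The entry of $\mathsf{qEx}$ from $X^\perp$ to $X\&_aX$ is $bp+\bar bq$, and every solution sends it to $p+q$. In the cut-free reduct, this entry is $ap+\bar aq$. □

**Remark 5.2.** Discarding the equations which have a side $1$ does not help, even with atomic axioms. Let $F=Y^\perp\otimes(X\oplus X)$, and prove $\vdash Y\&_bY,F,X^\perp$ using $\oplus_1$ under $b$ and $\oplus_2$ under $\bar b$. Cut this against the proof of $\vdash Y^\perp\oplus Y^\perp,Y$ by $\oplus_1$, and against the proof of $\vdash X,X^\perp\&_cX^\perp$.

The entry of $\mathsf{qEx}$ from $F$ to $X^\perp\&_cX^\perp$ is $(cp+\bar cq)\big(b(qp)^*+\bar b(qq)^*\big)$. In the normal form it is $(cp+\bar cq)(qp)^*$. Invariance thus requires $d(b)=1$ and $d(\bar b)=0$, whereas the system contains $b=c$ and $\bar b=c$.

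### 5.2 The Matching System

We instead write down the equations which say that a state is matching.

**Definition 5.3 (the system $\mathsf{Eq}(\pi)$).** Take an unknown $x_o$ for each occurrence $o$ of & or $\oplus$ in $\Delta,\Gamma$. For an occurrence of &, this unknown is its eigenweight. For a rule $r$, let $w(r)$ be the product of the literals below it, with $\bar a=1+a$. The equations are:

- $x_o=x_{o'}$, for dual occurrences $o,o'$ in a cut;
- $w(r)\,x_o=w(r)\,x_{o'}$, for dual occurrences $o,o'$ in an axiom $r$;
- $w(r)\,x_o=w(r)$ if $r$ is a $\oplus_1$-rule introducing $o$, and $w(r)\,x_o=0$ if it is a $\oplus_2$-rule.

A *solution* $d$ assigns elements of $\mathbb B(\Gamma)$ to the unknowns, fixes the eigenweights of $\Gamma$, and satisfies the equations. Its values on the eigenweights of $\Delta$ determine a Boolean homomorphism, up to the choice of representing polynomials, and hence determine $\mathsf{Ex}(d,\pi)$.

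For the proof in Proposition 5.1, the system gives $b=a$, as required.

**Theorem 5.4 (autonomous invariance).** *For every MALL proof $\pi$, the system $\mathsf{Eq}(\pi)$ has a solution. If $\pi$ reduces to $\pi'$, then*

$$\mathsf{Ex}(d,\pi)=\mathsf{Ex}(d',\pi')$$

*for all solutions $d$ of $\mathsf{Eq}(\pi)$ and $d'$ of $\mathsf{Eq}(\pi')$. In particular, if $\pi'$ is cut-free, every solution $d$ gives $\mathsf{Ex}(d,\pi)=[\![\pi']\!]$.*

Proof. A solution amounts to a choice, for each valuation $u$ of $\Gamma$, of a $\{0,1\}$-valued solution extending $u$. Such a solution selects a slice, and $w(r)=1$ exactly for the rules of that slice. So it restricts to a matching state. Conversely, a matching state extends to such a solution by giving the value $1$ to all occurrences in the cuts absent from its slice.

We use the cut-elimination theorem [3]: every MALL proof reduces, by the steps of Section 4, to a cut-free proof. Let $\pi''$ be a cut-free reduct of $\pi'$, and hence of $\pi$. Fix a valuation $u$ of $\Gamma$.

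(Existence) Consider the slice of $\pi''$ selected by $u$, and give its &'s the values $u$. Each occurrence of $\oplus$ is introduced by one rule, or lies in one axiom, or neither. Give it, respectively, the value prescribed by that rule, the value of the dual & in that axiom, or $1$. This state is matching. By Lemma 4.2(a) and (c), it lifts to a matching state of $\pi$ whose &-values on $\Gamma$ are $u$. Hence $\mathsf{Eq}(\pi)$ has a solution.

(Invariance) At $u$, a solution $d$ gives a matching state $t$ of $\pi$. By Lemma 4.2(b), it lifts a state $t''$ of $\pi''$. By Lemma 4.2(c), the &-values of $t''$ are $u$, and by (3),

$$\mathsf{Ex}(d,\pi)(u)=E(t)=E(t'')=[\![\pi'']\!](u).$$

The same argument applies to $d'$ and $\pi'$. So both execution formulas equal $[\![\pi'']\!]$. □

## Conclusion

This paper makes two contributions.

(i) Termination of the MALL execution formula follows from one induction on proofs, with the optimal bound $N$. Every long regular path contains two links from opposite premises of a &-rule, with at most one of their four ends in its principal formula. Theorem 4.13 of [7] becomes true after either of two small changes of definition, and is false without a change.

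(ii) Invariance follows from one lemma on states. The same lemma yields an equational system, independent of reduction, all of whose solutions compute the normal form.

Like [7], we have treated only structures which come from proofs. We have not examined whether the conclusion of the sign lemma, imposed on arbitrary sets of linkings, gives a correctness criterion, or how such a criterion would compare with the toggling condition of [9] and the semantic criterion of [12].
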